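# The posterior median determines the prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y=X+Z$, with $Z$ standard normal and independent of $X$. Barnes, Dytso, Liu and Poor showed that the conditional median of $X$ given $Y$ is linear only for Gaussian priors. We prove that the conditional median determines *every* prior, with no assumptions, and that any other fixed quantile does too. The resulting map is a bijection from generalized priors, up to scale, onto the nondecreasing functions. We also find the exact order of stability of the Gaussian characterization. If the median is within $\varepsilon$ of $aY$ in mean, the worst-case Kolmogorov distance of the prior from the Gaussian is of order $\exp(-c_a\sqrt{\log(1/\varepsilon)})$, where $c_a$ is given by a complex zero of the error function.

## 1. Introduction

Write $\phi$ and $\Phi$ for the standard normal density and distribution function. A *generalized prior* is a nonzero positive measure $\pi$ on $\mathbb R$ with $\int\phi(y-x)\,\pi(dx)<\infty$ for all $y$. Fix $\alpha\in(0,1)$, and let $m_\pi(y)$ be the smallest $\alpha$-quantile of the posterior given $Y=y$. For $\alpha=1/2$ this is the optimal $L^1$ estimator.

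### Known results

*Uniqueness.* The main theorem of Barnes, Dytso, Liu and Poor [1] says that a probability prior has posterior median $ay$ if and only if $a\in[0,1)$ and the prior is $\mathcal N(0,a/(1-a))$. For $a>0$ this also follows, by rescaling, from a theorem of Letac, Mattner and Piccioni [2] on exponential families. Piccioni, Kołodziejek and Letac [3] extended that theorem to affine $\alpha$-quantiles and proved an analogue for the gamma family. A multivariate version for linear estimators is in [4]. In [1–3], the special form of the estimator turns the problem into a convolution equation.

*Existence.* Some particular nonlinear estimators, such as restricted maximum likelihood estimators, are known to be posterior medians [7]. For Poisson observations, Barnes, Dytso and Poor [6] realize increasing functions that satisfy a summability condition. Their result covers $ay+b$ for $0<a<1/e$, and they ask for the full range of $a$.

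*Stability.* Barnes and Dytso [5] bound the Hermite coefficients of the prior when the median is nearly linear. They assume a bounded density, Gaussian-type decay of $m_\pi(y)-ay$, and closeness in a norm stronger than unweighted $L^1(dy)$. They leave the relaxation of the decay assumptions open.

### New results

The posterior mean determines the prior by Tweedie's formula. Our main theorem is the corresponding statement for quantiles.

**Theorem 1.** *Let $\alpha\in(0,1)$.*

1. *If two generalized priors satisfy $m_{\pi_1}=m_{\pi_2}$ almost everywhere, they are proportional. In particular, two such probability priors are equal.*
2. *The functions $m_\pi$ are exactly the nondecreasing left-continuous functions $\mathbb R\to\mathbb R$. If $\limsup_{|y|\to\infty}m_\pi(y)/y<1$, then $\pi$ has finite mass.*
3. *If $m_{\pi_n}\to m_\pi$ at the continuity points of $m_\pi$, then for every $y$ the posteriors under $\pi_n$ converge weakly to the posterior under $\pi$.*

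The theorem of [1] is the case $\alpha=1/2$, $m(y)=ay$. Indeed, for $a>0$ the measure $e^{-(1-a)x^2/(2a)}dx$ has this median and is finite exactly when $a<1$, while $a=0$ corresponds to $\delta_0$. Theorem 1 also shows, for example, that soft and hard thresholding are each the $L^1$ Bayes rule of exactly one generalized prior, up to scale.

For the second result, let
$$x_*=\min\{|\operatorname{Re}z|:\ \operatorname{erf}z=0,\ z\ne0\}.$$
The tabulated zeros [10] give $x_*\approx1.4506$; this numerical value is not used below. Let $d_K$ denote Kolmogorov distance.

**Theorem 2.** *Let $\alpha=1/2$, $a\in(0,1)$ and $v=a/(1-a)$. Define*
$$\Omega(\varepsilon)=\sup\big\{d_K(\pi,\mathcal N(0,v)):\ \mathbb E_\pi|m_\pi(Y)-aY|\le\varepsilon\big\},$$
*with the supremum over all probability priors. There are $c,C,\varepsilon_0>0$, depending only on $a$, such that for $0<\varepsilon<\varepsilon_0$,*
$$c\,e^{-2x_*\sqrt{v\log(1/\varepsilon)}}\le\Omega(\varepsilon)\le C\,e^{-2x_*\sqrt{v\log(1/\varepsilon)}}.$$

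Stability therefore needs no density, moment or decay assumption. The bounds in [5] are linear in a much stronger measure of error. Theorem 2 shows that for the mean error no power of $\varepsilon$ is possible.

The proof of Theorem 1(1) applies to any likelihood $h(y)e^{xy-\psi(x)}$ with $h>0$ on all of $\mathbb R$. The conclusion can fail when the observations fill only a half-line.

**Theorem 3.** *If $Y$ given $X=x$ is exponential with rate $x$, there are two distinct probability priors with the same posterior median at every $y>0$.*

### Method

In the linear case, [3] differentiates the quantile equation to obtain the invariance equation of a random walk. We do the same for a general monotone $m$ and obtain a Markov chain with no translation invariance. The main new step is to show that this chain satisfies a Doeblin-type minorization arbitrarily far out in both directions, however irregular $m$ is.

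Existence is proved by finite approximation and compactness, in the spirit of [6, 8, 9]. The proof of Theorem 2 uses the convolution kernel of [1], where the zeros of $\operatorname{erf}$ were shown to give signed solutions.

## 2. Preliminaries and existence

Put $\beta=1-\alpha$. Let $\mathcal M$ be the set of nonzero positive measures $\nu$ such that $L(y)=\int e^{xy}\nu(dx)$ is finite for all real $y$. Generalized priors correspond to elements of $\mathcal M$ through $\nu=e^{-x^2/2}\pi$, and the posterior is $P_y=e^{xy}\nu/L(y)$. We now write $m_\nu$ for the quantile function. It satisfies
$$P_y(-\infty,m_\nu(y)]\ge\alpha,\qquad P_y[m_\nu(y),\infty)\ge\beta.\tag{1}$$

**Lemma 4.** *Let $\nu\in\mathcal M$.*

*(a) The function $m_\nu$ is nondecreasing and left-continuous. Every $\alpha$-quantile of $P_y$ lies in $[m_\nu(y),m_\nu(y+)]$.*

*(b) Let $m$ be nondecreasing and left-continuous, and put $\tau(c)=\sup\{y:m(y)\le c\}$. Then $m_\nu=m$ if and only if, for every $c$,*
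$$\begin{cases}\nu(-\infty,c]=0&\text{if }\tau(c)=-\infty,\\ \nu(c,\infty)=0&\text{if }\tau(c)=+\infty,\\ \beta\int_{x\le c}e^{x\tau(c)}d\nu=\alpha\int_{x>c}e^{x\tau(c)}d\nu&\text{otherwise.}\end{cases}$$
*These conditions are linear in $\nu$.*

*(c) Let $A=\inf m_\nu$ and $B=\sup m_\nu$. Then $\nu$ is carried by $[A,B]$. It has an atom at a finite endpoint if and only if $m_\nu$ attains that endpoint.*

*(d) For $\eta>0$,*
$$\beta e^{\eta m_\nu(y)}\le\frac{L(y+\eta)}{L(y)}\le\alpha^{-1}e^{\eta m_\nu(y+\eta)}.\tag{2}$$

*Proof.* If $\nu$ charges both $(-\infty,c]$ and $(c,\infty)$, the odds
$$\int_{x>c}e^{(x-c)y}d\nu\Big/\int_{x\le c}e^{(x-c)y}d\nu$$
increase continuously and strictly from $0$ to $\infty$ as $y$ increases. Otherwise $P_y(-\infty,c]$ is identically $0$ or $1$. Since $m_\nu(y)\le c$ means $P_y(-\infty,c]\ge\alpha$, parts (a), (b) and the first claim of (c) follow.

If $m_\nu(y)=B$, then $P_y\{B\}\ge\beta$. Conversely, if $\nu\{B\}>0$, then $P_y\{B\}\to1$ as $y\to\infty$. The endpoint $A$ is treated in the same way.

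For (d), apply (1) to $L(y+\eta)/L(y)=\int e^{\eta x}dP_y$ and to $L(y)/L(y+\eta)=\int e^{-\eta x}dP_{y+\eta}$. ∎

By (a), the choice of quantile matters at only countably many $y$. Also, two functions $m_\nu$ that agree almost everywhere agree everywhere.

For a nondecreasing $m$, define
$$M(y)=\int_0^ym,\qquad K_x(y)=e^{xy-M(y)}.$$
Then $K_x'=(x-m)K_x$ almost everywhere.

### Proof of Theorem 1(2)

*Step functions.* Let $m=x_j$ on $(y_j,y_{j+1}]$, where $x_0<\dots<x_n$ and $-\infty=y_0<\dots<y_{n+1}=\infty$. Put $k_{ij}=K_{x_i}(y_j)$ for $1\le j\le n$, and $k_{i0}=k_{i,n+1}=0$. Consider the continuous-time Markov chain on $\{0,\dots,n\}$ whose rate from $i$ to $j$ is
$$\beta(k_{ij}-k_{i,j+1})\quad(j>i),\qquad \alpha(k_{i,j+1}-k_{ij})\quad(j<i).$$
These rates are positive because $K_x'=(x-m)K_x$. The stationary law $(p_i)$ balances the flow between $\{i<j\}$ and $\{i\ge j\}$, so
$$\beta\sum_{i<j}p_ik_{ij}=\alpha\sum_{i\ge j}p_ik_{ij}\qquad(1\le j\le n).$$
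By Lemma 4(b), $\sum p_i\delta_{x_i}$ has quantile function $m$.

*Limits.* Let $m$ be nondecreasing and left-continuous. Suppose that $\nu_n\in\mathcal M$ are probability measures with $m_{\nu_n}\to m$ at the continuity points of $m$. By (2), $L_n(y)$ is bounded in $n$ for each $y$. Hence $(\nu_n)$ is tight and each $e^{xy}$ is uniformly integrable.

Any subsequential limit $\nu$ therefore lies in $\mathcal M$, and the posteriors converge weakly along that subsequence. At each continuity point of $m$, the number $m(y)$ is then an $\alpha$-quantile of $P_y$. Lemma 4(a) gives $m_\nu=m$. Approximating $m$ by step functions proves existence.

*Finite mass.* Suppose $m(y)/y\le a<1$ for large $|y|$. Iterating (2) with $\eta=1$ gives $\log L(y)\le ay^2/2+O(|y|)$. Thus $\pi(\mathbb R)=\int L\phi<\infty$. ∎

Once uniqueness is known, the limit argument also proves Theorem 1(3).

**Corollary 5.** *For Poisson observations and $b>0$, a probability prior with posterior median $ay+b$ for all $y=0,1,2,\dots$ exists if $0<a<1$. None exists if $a>1$.*

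*Proof.* Take $\nu$ with median function $\log(a\max(y,0)+b)$, and give $\log X$ the prior $e^{e^x}\nu(dx)$. Its posterior is $P_y$, and its total mass is $\sum_{y\ge0}t_y$, where $t_y=L(y)/y!$. For an integer $\eta$, (2) gives $\limsup t_{y+\eta}/t_y\le2a^\eta$. For $a<1$ and large $\eta$ this is below $1$, so the mass is finite.

Conversely, for any such prior, $\mathbb E[X^\eta\mid Y=y]\ge\frac12(ay+b)^\eta$. Hence $\liminf\mathbb P(Y=y+\eta)/\mathbb P(Y=y)\ge a^\eta/2$. This is impossible for $a>1$ and large $\eta$. ∎

This answers the question in [6] except at $a=1$.

## 3. Uniqueness

Fix a nondecreasing left-continuous $m$. If $m$ is constant, $\nu$ is a point mass by Lemma 4(c), so assume it is not. In this section, constants in $\lesssim$ and $\asymp$ depend only on $\alpha$. Inequalities between measures are setwise, and $|\theta|$ denotes total mass.

### 3.1 A representation of the prior

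Let $\nu\in\mathcal M$ be a probability measure with $m_\nu=m$. Put $\rho(s)=\alpha s_++\beta s_-$ and
$$w(y)=\int\rho(x-m(y))K_x(y)\,\nu(dx).\tag{3}$$
This function is positive and locally bounded.

Let $\xi:(0,1)\to\mathbb R$ be the left-continuous inverse of the distribution function of $\nu$. Define $U(y)\in(0,1)$ by $\Psi(U(y),y)=0$, where
$$\Psi(u,y)=\beta\int_0^ue^{y\xi}-\alpha\int_u^1e^{y\xi}.$$
Then $m(y)=\xi(U(y))$.

Let $\nu_y^-$ and $\nu_y^+$ be the images under $\xi$ of Lebesgue measure on $(0,U(y))$ and $(U(y),1)$. They sum to $\nu$, are carried by $(-\infty,m(y)]$ and $[m(y),\infty)$ respectively, and satisfy
$$\int e^{xy}d\nu_y^-=\alpha L(y),\qquad\int e^{xy}d\nu_y^+=\beta L(y).$$

**Lemma 6.** *For $l<r$,*
$$\nu=\nu_l^-+\int_l^r\delta_{m(s)}\frac{w(s)}{K_{m(s)}(s)}\,ds+\nu_r^+.\tag{4}$$

*Proof.* From $\Psi(U(y),y)=\Psi(U(y'),y')=0$ we get
$$\int_{U(y)}^{U(y')}e^{y\xi(u)}du=-\int_y^{y'}\partial_2\Psi(U(y'),s)\,ds.$$
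On the left, $\xi$ lies between $m(y)$ and $m(y')$. On the right, $\partial_2\Psi$ is continuous on $[0,1]\times\mathbb R$. So $U$ is locally Lipschitz, and at continuity points of $m$,
$$e^{ym(y)}U'(y)=\alpha\int xe^{xy}d\nu_y^+-\beta\int xe^{xy}d\nu_y^-.$$
Since $\Psi(U(y),y)=0$, the factor $x$ can be replaced by $x-m(y)$. The right side is then $e^{M(y)}w(y)$. Thus $U'(y)=w(y)/K_{m(y)}(y)>0$ almost everywhere, and the substitution $u=U(s)$ gives (4). ∎

### 3.2 A Markov chain that depends only on $m$

Fix $l<r$. For $s\in[l,r]$, define probability measures $D_{x,s}$ on $[l,s]$ and $E_{x,s}$ on $[s,r]$ by
$$D_{x,s}[l,t]=\frac{K_x(t)}{K_x(s)}\quad(x\ge m(s)),\qquad E_{x,s}[t,r]=\frac{K_x(t)}{K_x(s)}\quad(x\le m(s)).$$
Each has density $|x-m(t)|K_x(t)/K_x(s)$ on its interval, together with one atom, at $l$ and at $r$ respectively. Set
$$Q(s,\cdot)=\alpha D_{m(s),s}+\beta E_{m(s),s}\quad(l<s<r),\qquad Q(l,\cdot)=Q(r,\cdot)=0.$$

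The probability $Q(s,\{l,r\})$ is bounded below on $(l,r)$. Hence $G=\sum_{n\ge0}Q^n$ converges geometrically. All mass is eventually absorbed at an endpoint, so every finite measure $\theta$ on $[l,r]$ satisfies
$$\theta G\{l,r\}=|\theta|.\tag{5}$$

The measure $\nu$ enters through two source terms,
$$\kappa=\alpha\int D_{x,r}\,K_x(r)\,\nu_r^+(dx),\qquad\sigma=\beta\int E_{x,l}\,K_x(l)\,\nu_l^-(dx).$$
Their masses are $|\kappa|=\alpha\beta e^{-M(r)}L(r)$ and $|\sigma|=\alpha\beta e^{-M(l)}L(l)$. Let
$$W=w\,1_{(l,r)}\,dt+|\sigma|\delta_l+|\kappa|\delta_r.$$

We claim that $W=\sigma+\kappa+WQ$. For the densities, substitute (4) into (3). For the atom at $l$, write $|\sigma|=\alpha\int K_x(l)\,d\nu_l^+$ and note that $\nu_l^+$ is the sum of the last two terms of (4). The atom at $r$ is symmetric.

It follows that $W=(\sigma+\kappa)G$. Evaluating at $\{l\}$ gives $|\sigma|=\sigma G\{l\}+\kappa G\{l\}$. Comparing this with (5) for $\theta=\sigma$, we obtain
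$$W=\sigma G+\kappa G,\qquad\kappa G\{l\}=\sigma G\{r\}>0.\tag{6}$$

### 3.3 Choosing the endpoints

Call $(z,\eta)$, with $\eta>0$, a *window* if
$$m(z+\eta)-m(z-\eta)\ge\frac1\eta,\qquad m(z+3\eta)-m(z-3\eta)\le\frac{12}\eta.$$

**Lemma 7.** *At least one of the following holds.*

*(A) $B=\sup m$ is finite, and for some $t_0>0$ we have $B-m(t)\le18/t$ for all $t\ge t_0$.*

*(B) There are windows with $z-3\eta$ arbitrarily large.*

*Proof.* Suppose $(z,\eta)$ satisfies the first window inequality but not the second. Split $[z-3\eta,z+3\eta]$ into six equal intervals. On one of them, with centre $z'$ and half-length $\eta'=\eta/2$, the increment of $m$ exceeds $1/\eta'$. Moreover,
$$[z'-5\eta',z'+5\eta']\subset[z-5\eta,z+5\eta].$$
Since $m$ is bounded on the larger interval, repeating this step reaches a window after finitely many steps.

So if (B) fails, the first inequality fails whenever $z-5\eta$ is large. Taking $\eta=t/5$ and $z=6t/5$ gives $m(7t/5)-m(t)<5/t$ for large $t$. Summing over the points $(7/5)^jt$ gives (A). ∎

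**Lemma 8.** *Let $\nu_1,\nu_2$ both have quantile function $m$, and put $\hat\kappa_i=\kappa_i/|\kappa_i|$. Then $\hat\kappa_1G\asymp\hat\kappa_2G$ in each of the following cases:*

*(i) (A) holds and $r\ge\max(t_0,|l|)$;*

*(ii) $(z,\eta)$ is a window, $r=z+2\eta$ and $l<z-2\eta$.*

*Proof.* Drop the index $i$. We have $\hat\kappa=\int D_{x,r}\,H(dx)$, where $H=e^{xr}\nu_r^+/(\beta L(r))$ is a probability measure on $[m(r),\infty)$. In each case we compare $\hat\kappa G$ with a measure that does not depend on $\nu$.

*Case (i).* Let $d=B-m(r)\le18/r$. The measure $H$ is carried by $[B-d,B]$. If $d=0$, then $\hat\kappa=D_{B,r}$.

Otherwise put $S=[B-d/2,B]$ and $r'=36/d\ge2r$. By (A), $m(r')\ge B-d/2$, so $P_{r'}(S)\ge\beta$. The measure $\nu_r^+\le\nu$ agrees with $\nu$ on $S$, and $e^{x(r'-r)}$ varies by a factor of at most $e^{36}$ on $[B-d,B]$. Therefore $H(S)\ge\beta e^{-36}$.

For $x\in[B-d,B]$ and $t\in[l,r]$,
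$$\frac{K_x(t)}{K_x(r)}=e^{(B-x)(r-t)}\frac{K_B(t)}{K_B(r)},\qquad0\le(B-x)(r-t)\le36.$$
Also $x-m(t)\le B-m(t)$, and $x-m(t)\ge\frac12(B-m(t))$ when $x\in S$. Thus $D_{x,r}\le e^{36}D_{B,r}$ for all these $x$, and $D_{x,r}\ge\frac12D_{B,r}$ for $x\in S$. Hence $\hat\kappa\asymp D_{B,r}$.

*Case (ii).* Let $I=(z-2\eta,z+2\eta)$. Let $\theta_-$ and $\theta_+$ be the uniform probability measures on $I_-=(z-2\eta,z-\eta)$ and $I_+=(z+\eta,z+2\eta)$. We show that
$$\theta_-\lesssim\hat\kappa\lesssim(\theta_-+\theta_+)Q\lesssim\theta_-(Q+Q^2).\tag{7}$$
Since $Q^jG\le G$, this gives $\hat\kappa G\asymp\theta_-G$.

By (2) and the second window inequality,
$$\int e^{\eta(x-m(z-3\eta))}H(dx)\le\frac{e^{12}}{\alpha\beta}.\tag{8}$$
So with $H$-probability at least $1/2$ we have $x-m(z-3\eta)\lesssim1/\eta$. For such $x$ and $t\in I_-$, we have $x-m(t)\ge1/\eta$ and $\int_t^r(x-m)\lesssim1$. Thus $D_{x,r}\gtrsim\theta_-$, which proves the first inequality of (7).

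For $s,t\in I$, the density of $Q(s,\cdot)$ at $t$ is at least $\min(\alpha,\beta)e^{-48}|m(s)-m(t)|$. Hence $\theta_-Q\gtrsim\theta_+$, which proves the third inequality.

For $s_\pm\in I_\pm$ and any $t$, we have $|m(s_-)-m(t)|+|m(s_+)-m(t)|\ge1/\eta$. So $(\theta_-+\theta_+)Q$ has density $\gtrsim1/\eta$ on $I$. The density of $\hat\kappa$ on $I$ is at most $\int(x-m(z-3\eta))\,dH$, which is $\lesssim1/\eta$ by (8). This proves the middle inequality on $I$.

Since $\hat\kappa\{r\}=0$, it remains to treat $t\in[l,z-2\eta]$. Take $s\in I_+$ and $x\ge m(r)$, and put $d=x-m(s)\ge0$. Then
$$\frac{K_x(t)}{K_x(r)}\le\frac{K_x(t)}{K_x(s)}\le e^{-d\eta}\frac{K_{m(s)}(t)}{K_{m(s)}(s)}.$$
Because $m(s)-m(t)\ge1/\eta$, we also have $x-m(t)\le(1+d\eta)(m(s)-m(t))$. As $(1+d\eta)e^{-d\eta}\le1$, it follows that
$$D_{x,r}\le D_{m(s),s}\le\alpha^{-1}Q(s,\cdot)\quad\text{on }[l,z-2\eta],$$
including the atom at $l$. Averaging over $x$ and $s$ completes (7). ∎

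### 3.4 Proof of Theorem 1(1)

Let $\nu_1,\nu_2$ be probability measures with quantile function $m$. The proofs of Lemmas 7 and 8 do not use left-continuity. They therefore apply to the left endpoint and $\hat\sigma_i=\sigma_i/|\sigma_i|$ after the reflection $(x,y,\alpha)\mapsto(-x,-y,\beta)$.

There are intervals $(l,r)$ exhausting $\mathbb R$ for which the comparison holds at both ends. To find them, first place each endpoint of type (B) using a distant window. Then take each remaining endpoint sufficiently far out. If both ends are of type (A), take $l=-r$.

On such an interval, $\hat\kappa_1G\asymp\hat\kappa_2G$ and $\hat\sigma_1G\asymp\hat\sigma_2G$. The second identity in (6) gives $|\sigma_1|/|\sigma_2|\asymp|\kappa_1|/|\kappa_2|$. The first then gives $W_1\asymp(|\kappa_1|/|\kappa_2|)\,W_2$. Hence
$$\operatorname*{ess\,sup}_{(l,r)}\frac{w_1}{w_2}\le C(\alpha)\operatorname*{ess\,inf}_{(l,r)}\frac{w_1}{w_2}.$$
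The constant does not depend on the interval, so $w_1\ge cw_2$ almost everywhere on $\mathbb R$ for some $c>0$.

Letting $l\to-\infty$ and $r\to\infty$ in (4) shows that $\nu_1\ge c\nu_2$ on $(A,B)$. By Lemma 4(c), the two measures charge the same endpoints. After decreasing $c$, we have $\nu_1\ge c\nu_2$ on $\mathbb R$.

Let $c^*$ be the largest such constant. If $\nu_1-c^*\nu_2$ were nonzero, it would have quantile function $m$ by the linearity in Lemma 4(b). By what we just proved, it would dominate a positive multiple of $\nu_2$, contradicting the choice of $c^*$. So $\nu_1=c^*\nu_2$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

In this section constants depend only on $a$, and $\varepsilon$ is small. Put
$$R=\sqrt{2v\log(1/\varepsilon)},\qquad\lambda=\sqrt2\,x_*.$$
We must show that $\Omega(\varepsilon)\asymp e^{-\lambda R}$.

### 4.1 The convolution kernel and its inverse

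Following [1], put $u=x/\sqrt a$ and $t=\sqrt a\,y$, and write the law of $X/\sqrt a$ as $e^{-(1-a)u^2/2}\mu(du)$. Let $J=\phi*\mu$. The density of $Y$ at $y$ is $J(t)e^{-t^2/(2v)}$, and the posterior of $u$ is $\phi(u-t)\mu(du)/J(t)$.

Let $n(t)$ be the median of this posterior, a nondecreasing function, and let $\delta(t)=n(t)-t$. Then
$$\mathbb E|m_\pi(Y)-aY|=\int|\delta(t)|J(t)e^{-t^2/(2v)}dt.\tag{9}$$

Put $g(x)=\Phi(-|x|)\lesssim\phi(x)$ and $N=g*\mu$. By Fubini's theorem $N$ is locally absolutely continuous, with
$$N'(t)=\int\operatorname{sign}(u-t)\phi(u-t)\,\mu(du).\tag{10}$$
Let $\Delta_t$ be the closed interval with endpoints $t$ and $n(t)$. The median property gives
$$|N'(t)|\le2\phi(0)\mu(\Delta_t)\le\mu(\Delta_t).\tag{11}$$

**Lemma 9.** *There is a real even function $q$, with $|q(x)|\lesssim e^{-\lambda|x|}$, such that*
$$S\psi=-\sqrt{\pi/2}\,(\psi''+\psi)+q*\psi$$
*satisfies $g*S\psi=\psi$ for every Schwartz function $\psi$. For some $\lambda'>\lambda$,*
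$$q(x)=e^{\lambda x}\sum_jc_je^{ib_jx}+O(e^{\lambda'x})\qquad(x\le0),\tag{12}$$
*where the sum is finite and nonempty, the $b_j$ are distinct reals, and all $c_j\ne0$.*

*Proof.* The Fourier transform of $g$ is the entire function
$$\hat g(\omega)=\frac2\omega\int_0^\infty\phi(x)\sin(\omega x)\,dx=\sqrt{\frac2\pi}\,\frac{e^{-\omega^2/2}}\omega\int_0^\omega e^{s^2/2}ds.$$
Its zeros are simple and nonreal. They are the points $i\sqrt2z$ with $z\ne0$ and $\operatorname{erf}z=0$. Repeated integration by parts gives, uniformly in each horizontal strip,
$$\hat g(\omega)=\sqrt{2/\pi}\,\big(\omega^{-2}+\omega^{-4}+O(|\omega|^{-6})\big).$$
So each strip contains finitely many zeros. There is at least one zero, since otherwise Hadamard's theorem would make $\hat g$ the exponential of a polynomial. In particular $x_*$ is well defined and positive.

Set $\hat q=1/\hat g-\sqrt{\pi/2}\,(\omega^2-1)$. This is $O(|\omega|^{-2})$ at infinity in each strip. For $x\le0$, shift the Fourier inversion contour to $\operatorname{Im}\omega=-\lambda'$, just past the poles on $\operatorname{Im}\omega=-\lambda$. The residues give (12), and evenness gives the bound on $q$. The multiplier of $S$ is $1/\hat g$, so $g*S\psi=\psi$. ∎

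### 4.2 Upper bound

Assume that (9) is at most $\varepsilon=e^{-R^2/(2v)}$.

**Step 1: tails.** The variable $m_\pi(Y)-Y$ is a conditional median of $-Z$. Hence $\mathbb P(|m_\pi(Y)-Y|\ge s)\le2\mathbb P(|Z|\ge s)$. Also $\mathbb P(|m_\pi(Y)-aY|\ge1)\le\varepsilon$. These two bounds control $(1-a)|Y|$, and so
$$\mathbb P(|X|>s)\le Ce^{-cs^2}+\varepsilon.\tag{13}$$
In particular $\mu[-C,C]\ge1/2$ for some $C$. Since $J(0)$ is the density of $Y$ at $0$, it is at most $1$. Thus $N(0)\asymp1$.

**Step 2: $N$ is nearly constant up to distance $R-O(1)$.** If $|\delta(t_0)|>1$, monotonicity of $n$ gives $|\delta|\ge1/2$ on an interval of length $1/2$ with endpoint $t_0$. By (9),
$$|\delta(t_0)|>1\quad\Longrightarrow\quad\varepsilon\ge\tfrac14e^{-(|t_0|+1)^2/(2v)}\inf_{|t-t_0|\le1}J(t).\tag{14}$$
Let $T$ be the supremum of those $s\le R$ for which $|\delta|\le1$ on $[-s,s]$. Step 1 gives $J\gtrsim1$ on $[-11,11]$, so (14) gives $T\ge10$. Put $T'=T-3$.

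For $|t|\le T'$, apply (2) to $e^{-u^2/2}\mu$ with $\eta=1$. It shows that the posterior expectation of $e^{|u-t|}$ is at most $4e^2$. So half the posterior mass lies within an absolute constant $C_0\ge2$ of $t$. Therefore, for $|t|\le T'$,
$$J(t)\asymp\mu[t-C_0,t+C_0]\asymp N(t),\qquad J(s)\gtrsim N(t)\ \text{ if }|s-t|\le5.\tag{15}$$

Let $I\subset[-T',T']$ be an interval of length at most $1$, let $t\in I$, and let $I'$ be the closed $1$-neighbourhood of $I$. By (15), $N\asymp N(t)$ on $I$. By (9) and (15),
$$d:=\int_{I'}|\delta|\lesssim\varepsilon\,e^{(|t|+2)^2/(2v)}/N(t).$$

Suppose $s\in I$ and $u\in\Delta_s$. Then $u\in I'$, and monotonicity of $n$ gives $|\delta(s')|\ge|u-s'|$ for $s'$ between $s$ and $u$. Hence $|u-s|\le\sqrt{2d}$. By (11) and Fubini's theorem,
$$\int_I|N'|\le2\sqrt{2d}\,\mu(I')\lesssim N(t)\sqrt d.$$
Using $R-|t|\ge3$, we obtain
$$\int_I|(\sqrt N)'|\lesssim e^{-(R^2-(|t|+2)^2)/(4v)}\le e^{-R(R-|t|)/(12v)}.$$

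Summing over unit intervals from $0$ to $t$ gives the same bound, up to a constant, for $|\sqrt{N(t)}-\sqrt{N(0)}|$. This bound tends to $0$ uniformly as $R\to\infty$. So for large $R$,
$$N(t)\asymp1,\qquad|N(t)-N(0)|\lesssim e^{-3\lambda(R-|t|)}\qquad(|t|\le T').\tag{16}$$

If $T<R$, there is $t_0$ with $T\le|t_0|\le T+1$ and $|\delta(t_0)|>1$. By (15) and (16), $J\gtrsim1$ within distance $1$ of $t_0$. Then (14) gives $e^{-R^2/(2v)}\gtrsim e^{-(T+2)^2/(2v)}$. In every case, $T'\ge R-C$.

**Step 3: deconvolution.** Let $k=N(0)/\int g$. Let $\tilde\mu$ be the restriction of $\mu-k\,du$ to $[-T',T']$, and put $F=g*\tilde\mu$. By (15) and (16), $F$ is bounded by a constant.

For $|t|\le T'$, the function $F(t)$ differs from $N(t)-N(0)$ only by the contribution of $|u|>T'$. For $u>T'$,
$$g(u-t)\lesssim\phi(u-T')\,e^{-(T'-t)^2/2},$$
and a symmetric bound holds for $u<-T'$. Since $J(\pm T')\lesssim1$, this contribution is $O(e^{-(T'-|t|)^2/2})$. Combining this with (16) and $T'\ge R-C$ gives
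$$|F(t)|\lesssim\min\{1,e^{-3\lambda(R-|t|)}\}\qquad(t\in\mathbb R).$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put $h=e^{-\lambda R}$ and
$$\psi(u)=e^{-(1-a)u^2/2}\chi\big((u-s)/h\big).$$
Uniformly in $s$, Lemma 9 gives $|S\psi(t)|\lesssim h^{-2}e^{-ct^2}+e^{-\lambda|t|}$. Hence
$$\Big|\int\psi\,d\tilde\mu\Big|=\Big|\int F\,S\psi\Big|\lesssim h^{-2}e^{-3\lambda R}+e^{-\lambda R}\lesssim h.$$

By (13), the region $|u|>T'$ contributes $O(h)$ to $\int\psi\,d\mu$, and the same is true for $\int\psi\,du$. So, uniformly in $s$,
$$\mathbb E\,\chi\Big(\frac{X/\sqrt a-s}h\Big)=k\int_{-\infty}^se^{-(1-a)u^2/2}du+O(h).$$
Letting $s\to\infty$ shows that $k$ is within $O(h)$ of the Gaussian normalizing constant. The left side lies between $\mathbb P(X/\sqrt a\le s)$ and $\mathbb P(X/\sqrt a\le s+h)$. Therefore $d_K(\pi,\mathcal N(0,v))\lesssim e^{-\lambda R}$.

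### 4.3 Lower bound

Take a smooth nonzero $F_0\ge0$ supported in $(0,1)$. Choose its support short enough that $\int F_0(s)e^{-(\lambda+ib_j)s}ds\ne0$ for every $j$ in (12). Scale $F_0$ so that $f=SF_0$ satisfies $|f|\le1/2$. Let $\pi_R$ be the probability prior corresponding to
$$\mu(du)=k_R\big(1+f(u-R)\big)du,$$
where $k_R\asymp1$ is the normalizing constant.

By Lemma 9, $N(t)=k_R\big(\int g+F_0(t-R)\big)$. Since $\mu$ has a positive density, (10) shows that $n(t)=t$ outside $(R,R+1)$. Inside this interval, $|\delta|\le1$ by monotonicity. As $J\lesssim1$, the error (9) is at most
$$C\int_R^{R+1}e^{-t^2/(2v)}dt\le C'\varepsilon/R\le\varepsilon.$$

By (12), $|f(x)|\lesssim e^{\lambda x}$ on $\mathbb R$. Moreover, $f$ has an expansion of the form (12) with nonzero coefficients. Given any sequence $R\to\infty$, pass to a subsequence along which every $e^{-ib_jR}$ converges. Then
$$e^{\lambda R}f(u-R)\to f_\infty(u)=e^{\lambda u}\sum_jc_j'e^{ib_ju},\qquad c_j'\ne0,$$
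with domination by $Ce^{\lambda u}$. The function $f_\infty$ is not constant.

Let $\Gamma=\mathcal N(0,1/(1-a))$, and let $\Gamma_R$ be the law of $X/\sqrt a$ under $\pi_R$. Dominated convergence gives
$$e^{\lambda R}(\Gamma_R-\Gamma)\to\Big(f_\infty-\int f_\infty\,d\Gamma\Big)\Gamma\ne0$$
in total variation. Since the original sequence was arbitrary,
$$\liminf_{R\to\infty}e^{\lambda R}d_K(\pi_R,\mathcal N(0,v))>0.$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 3

For large $b$ and integers $k,n\ge0$, put $x_k=b^{k^2}$ and $y_n=(x_{n+2}x_{n+3})^{-1/2}$. A prior proportional to $\sum_k(p_k/x_k)\delta_{x_k}$ has posterior weights proportional to $p_ke^{-x_ky}$.

If all $p_k>0$, then $\mathbb P(X\le x_n\mid Y=y)$ is strictly increasing in $y$. Two such priors therefore have the same median function if both satisfy
$$\sum_ks_{nk}\,p_ke^{-x_ky_n}=0\qquad(n\ge0),\tag{17}$$
where $s_{nk}=1$ for $k\le n$ and $s_{nk}=-1$ for $k>n$.

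Put $e_{nk}=e^{-x_ky_n}-1_{\{k\le n+2\}}$. For $k\le n+2$ we have $|e_{nk}|\le b^{-n-2}$, and for $k\ge n+3$ we have $|e_{nk}|\le\exp(-b^{k-1})$. Thus
$$\gamma_b:=\sum_{n,k}2^k|e_{nk}|\to0\qquad(b\to\infty).$$

Write $p_0+\dots+p_n=2^{n/2}u_n$. Then (17) becomes
$$u_{n+2}=u_n+(Tu)_n,\qquad(Tu)_n=2^{-(n+2)/2}\sum_ks_{nk}e_{nk}p_k.$$
The operator $T$ is linear, and $\|Tu\|_{\ell^1}\le2\gamma_b\|u\|_{\ell^\infty}$.

Given $(u_0,u_1)$, let $u^0$ be the sequence of period $2$ with these initial values. The recursion is equivalent to
$$u_n=u_n^0+\sum_{\substack{0\le j\le n-2\\ j\equiv n\ (\mathrm{mod}\ 2)}}(Tu)_j.$$
For large $b$ the right side is a contraction on $\ell^\infty$. So there is a solution with $\|u-u^0\|_\infty=O(\gamma_b)$.

Take $(u_0,u_1)=(1,1)$ and $(1,1.1)$. Since $1.1<\sqrt2$, in both cases $2^{n/2}u_n$ is strictly increasing when $b$ is large. Hence $0<p_k=O(2^{k/2})$, and both priors can be normalized. They have different ratios $p_1/p_0$, so they are distinct. ∎

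## References

1. L. P. Barnes, A. Dytso, J. Liu and H. V. Poor, *$L^1$ estimation: on the optimality of linear estimators*, IEEE Trans. Inform. Theory 70 (2024), 8026–8039; arXiv:2309.09129.
2. G. Letac, L. Mattner and M. Piccioni, *The median of an exponential family and the normal law*, Statist. Probab. Lett. 133 (2018), 38–41.
3. M. Piccioni, B. Kołodziejek and G. Letac, *Location and scale behaviour of the quantiles of a natural exponential family*, ESAIM Probab. Stat. 24 (2020), 244–251.
4. L. P. Barnes, A. Dytso, J. Liu and H. V. Poor, *Multivariate priors and the linearity of optimal Bayesian estimators under Gaussian noise*, Proc. IEEE ISIT 2024; arXiv:2401.16701.
5. L. P. Barnes and A. Dytso, *Functional uniqueness and stability of Gaussian priors in optimal $L^1$ estimation*, arXiv:2511.16864.
6. L. P. Barnes, A. Dytso and H. V. Poor, *Linearity-inducing priors for Poisson parameter estimation under $L^1$ loss*, arXiv:2505.21102.
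7. D. Kucerovsky, É. Marchand, A. T. Payandeh Najafabadi and W. E. Strawderman, *On the Bayesianity of maximum likelihood estimators of restricted location parameters under absolute value error loss*, Statistics & Decisions 27 (2009).
8. J. Sacks, *Generalized Bayes solutions in estimation problems*, Ann. Math. Statist. 34 (1963), 751–768.
9. S. Karlin, *Pólya type distributions, III: admissibility for multi-action problems*, Ann. Math. Statist. 28 (1957).
10. H. E. Fettis, J. C. Caslin and K. R. Cramer, *Complex zeros of the error function and of the complementary error function*, Math. Comp. 27 (1973).
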